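\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{result*}{Result}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Vanishing geodesic distance for contactomorphisms]
{Vanishing geodesic distance for Sobolev metrics on contactomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On the contactomorphism group of a manifold of dimension at least five, the right
invariant $H^s$-metric has vanishing geodesic distance exactly for $s<\frac12$.
In dimension three the distance vanishes for $s\le\frac14$, and we prove that this
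bound is sharp for Liouville fillable manifolds.
\end{abstract}
\maketitle

\section{Introduction}

Michor and Mumford \cite{MM05} discovered that isotopic diffeomorphisms can be joined by
arbitrarily short paths for the right invariant $L^2$-metric. For $L^p$-norms of
Hamiltonians on symplectic manifolds, such a degeneracy had been seen earlier by Eliashberg
and Polterovich \cite{EP93}. Bauer, Bruveris, Harms and Michor \cite{BBHM12} carried the
phenomenon over to the Virasoro-Bott groups, and in \cite{BBHM13} they began the search for
the Sobolev order at which it stops. For the full diffeomorphism group the answer is known.

\begin{result*}\cite{BBHM13,JM1,BHP,JM2}
The right invariant $H^s$-metric on the identity component of $\operatorname{Diff}_c(M)$ has
vanishing geodesic distance if and only if $s<1$ and $s\le\frac12\dim M$.
\end{result*}

The same question arises for the three other classical groups of diffeomorphisms. On volume
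preserving and on symplectic diffeomorphisms the distance is positive for $s\ge0$, and on
exact symplectic ones it vanishes for $s\le-\frac12$, see \cite{BHP}. Less is known about
contactomorphisms. They inherit positivity for $s\ge1$ from the full group. Shelukhin
\cite{Sh} proved positivity for the $L^\infty$-norm of the contact Hamiltonian, and observed
that the argument of \cite{EP93} carries over to its $L^p$-norms. Ebin and Preston
\cite{EbP} studied the $H^1$-norm of the Hamiltonian, whose geodesic equation generalizes the
Camassa-Holm equation. To our knowledge the whole range $0\le s<1$ was open, including the
$L^2$-metric. Positivity is not automatic there because contactomorphisms change volume, and
the known short paths do not preserve a contact structure.

Here we prove the following, in theorems \ref{3.1} and \ref{4.1}.

\begin{result*}
Let $M$ be a connected contact manifold of dimension $2n+1\ge3$. Geodesic distance on
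$\Cont(M)$ behaves as follows.
\begin{enumerate}
\item If $n\ge2$, it vanishes for the $H^s$-metric with $s<\frac12$ and separates points for
$s\ge\frac12$.
\item If $n=1$, it vanishes for $s\le\frac14$ and separates points for $s\ge\frac12$. If
moreover $M$ is Liouville fillable or the standard $\R^3$, it separates points for all
$s>\frac14$.
\item For the $H^\sigma$-norm of the contact Hamiltonian, it vanishes if $\sigma<1$ and
separates points if $\sigma\ge1$. Thus the metric of Ebin and Preston is the borderline case.
\end{enumerate}
\end{result*}

Theorem \ref{4.1} covers further three-manifolds. For the remaining ones, in particular the
overtwisted ones, we do not decide the range $\frac14<s<\frac12$.

The short paths rest on the idea of \cite{MM05} and \cite[3.2]{BBHM12}. A right invariant
metric charges a particle for the volume which it occupies while moving, so one should
compress, then move, then expand. Like Jerrard and Maor \cite{JM1,JM2}, we compress in advance
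onto a fine grid. They move along the lines of their grid and use the order on each line.
We use instead a periodic covering of the Heisenberg group by only two sets, each of which
contracts onto an isotropic complex. Such coverings come from open books; see Courte and
Massot \cite{CM}, and Hedicke and Shelukhin \cite{HS}, who bounded the contractions in the
$L^\infty$-norm. The two thresholds come from two estimates: contracting at scale $r$ costs
$r^{1-2s}$, and moving a tube of radius $\delta$ around a Legendrian costs $\delta^{n/2-2s}$.
Positivity for $s\ge\frac12$ is a consequence of subellipticity. Positivity for $s>\frac14$
combines a trace estimate with Chekanov's theorem on Lagrangian displacement.

\section{The contactomorphism groups}

\subsection{The groups and their Lie algebras}\label{2.1}
Let $(M,\ker\alpha)$ be a connected cooriented contact manifold without boundary, of dimension
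$2n+1\ge3$, with Reeb field $R$. We write $\Cont(M)$ for the group of endpoints of compactly
supported contact isotopies starting at $\Id$. This group is simple by a theorem of Rybicki
\cite{Ry}. Its Lie algebra consists of the contact vector fields $X_H$, which are determined by
their Hamiltonians $H=\alpha(X_H)\in C_c^\infty(M)$. We have
\begin{equation}\label{eq:leib}
X_{fH}=fX_H+\alpha(X_H)\,(X_f-fR),\qquad \dv X_H=(n+1)R(H),
\end{equation}
where the divergence refers to $\mu=\alpha\wedge d\alpha^n$. In a Darboux chart
$\alpha=dz-p\,dq$ with $q,p\in\R^n$, and
\begin{equation}\label{eq:XH}
X_H=H\p_z+\sum_i\big((Q_iH)P_i-(P_iH)Q_i\big),\qquad
P_i=\p_{p_i},\quad Q_i=\p_{q_i}+p_i\p_z .
\end{equation}
See \cite{Ge} for these formulas and for the neighborhood theorems used below.

\subsection{The right invariant Sobolev metrics}\label{2.2}
Define Sobolev norms by a Riemannian metric of bounded geometry on $M$, as in \cite{BHP}.
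The \emph{$H^s$-metric} is the right invariant metric given by $\|X_H\|_{H^s}$, and the
\emph{Hamiltonian $H^\sigma$-metric} is the one given by $\|H\|_{H^\sigma}$. We write $\|H\|$
for either norm, and need only the following standard properties.

Up to constants the norms increase with the order. For $H$ supported in a fixed compact set they
may be computed in charts and with any contact form, up to equivalence, and composition with a
contact embedding is bounded. Multiplication by a function in $C^\infty_c(M)$ is bounded; for
the first family this follows from \eqref{eq:leib}. Push-forward by an element of $\Cont(M)$ is
bounded, uniformly along an isotopy.

The length of an isotopy generated by $H_t$ is $\int\|H_t\|\,dt$. Let $\nu(\ph)$ be the geodesic
distance from $\Id$ to $\ph$. Right invariance and boundedness of push-forward give
\begin{equation}\label{eq:nu}
\nu(\ph\psi)\le\nu(\ph)+\nu(\psi),\qquad \nu(\ph^{-1})=\nu(\ph),\qquad
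\nu(f\ph f^{-1})\le C_f\,\nu(\ph).
\end{equation}
Hence $\{\nu=0\}$ is a normal subgroup. By simplicity, the distance either separates points or
vanishes identically.

The two families are linked by a classical subelliptic estimate, compare \cite{Ho}.

\begin{lemma}\label{2.3}
Let $0\le s\le\frac12$. For $H$ supported in a fixed compact subset of $\R^{2n+1}$ we have
$\|H\|_{H^{s+1/2}}\le C\|X_H\|_{H^s}$.
\end{lemma}

\begin{proof}
By \eqref{eq:XH} the right hand side controls $H$, $P_iH$ and $Q_iH$ in $H^s$. Let $\hat H$ be the
Fourier transform in $z$, with dual variable $\zeta$. For fixed $\zeta$, the operators $P_1$ and
$Q_1=\p_{q_1}+i\zeta p_1$ are skew-symmetric on $L^2(dq\,dp)$ and have commutator $i\zeta$. Thus
$|\zeta|\,\|\hat H\|^2_{L^2}\le2\|P_1\hat H\|_{L^2}\|Q_1\hat H\|_{L^2}$.
Multiply by $|\zeta|^{2s}$ and integrate. Since $s-\frac12\le0$, we obtain
\[
\|\p_zH\|^2_{H^{s-1/2}}\le\big\||\p_z|^{s+1/2}H\big\|_{L^2}^2\le2\|P_1H\|_{H^s}\|Q_1H\|_{H^s}.
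\]
Then $\p_{p_i}H=P_iH$ and $\p_{q_i}H=Q_iH-p_i\p_zH$ are controlled in $H^{s-1/2}$ as well.
\end{proof}

\subsection{Lifting from the Heisenberg nilmanifold}\label{2.4}
The maps
\[
(q,p,z)\mapsto(q+a,\;p+b,\;z+b\cdot q+c),\qquad a,b\in\Z^n,\ c\in\Z,
\]
form a group which preserves $dz-p\,dq$ and the frame $Q_i,P_i,\p_z$. The quotient of
$\R^{2n+1}$ by this group is a closed contact manifold $N$. We use the Riemannian metric on $N$ for
which the frame is orthonormal. For $0<r\le1$ consider the contact covering
\[
\pi_r:\R^{2n+1}\to N,\qquad \pi_r(q,p,z)=[q/r,\;p/r,\;z/r^2].
\]
A superscript $r$ denotes the lift under $\pi_r$ of a subset, function, vector field or isotopy of
$N$. The frame of $N$ lifts to $rQ_i,rP_i,r^2\p_z$, and differentiating a lifted function along
$Q_i,P_i,\p_z$ produces a factor of at most $r^{-2}$. So on each compact subset of $\R^{2n+1}$,
\begin{equation}\label{eq:lift}
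\|X^r\|_{C^0}\le Cr\,\|X\|_{C^0(N)},\qquad \|X^r\|_{C^1}\le Cr^{-1}\|X\|_{C^1(N)}.
\end{equation}

\subsection{Two skeleta}\label{2.5}
An \emph{isotropic complex} is a set $L$ with a filtration
$\emptyset=L^0\subset\dots\subset L^m=L$ by compact sets, such that each $L^j\setminus L^{j-1}$ is
an embedded isotropic submanifold. We need the following fact, see \cite[Proposition 3.5]{CM} and
\cite{HS}.

\smallskip
\emph{There are compact sets $V_\pm$ with $V_+\cup V_-=N$ and isotropic complexes $L_\pm$, such that
$V_\pm$ can be moved into any neighborhood of $L_\pm$ by a contact isotopy of $N$.}
\smallskip

We recall how it follows from Giroux's theorem \cite{Gi}, see also \cite{HH,BHH}. That theorem says
that $N$ is the contact open book of a Weinstein domain $(W,\lambda)$ with exact monodromy, and we
may take $\p W$ connected. Let $Y$ be the Liouville field and $\hat W$ the completion, with
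$\lambda=\rho\gamma$ on $[1,\infty)\times\p W$. The complement of the binding is the quotient of
$(\hat W\times\R,\,d\theta+\lambda)$ by a map
\[
(x,\theta)\mapsto(h(x),\,\theta+2\pi+f(x)),
\]
where $h=\Id$ and $f=0$ outside $W$. After scaling $\lambda$ we have $|f|<\pi/3$. The binding is
added at $\rho=\infty$, with polar coordinates $(\rho^{-1/2},\theta)$ on its normal disks and with
contact form $\gamma+\rho^{-1}d\theta$ nearby.

Let $V_+$ be the union of the binding with the image of $\{|\theta|\le2\pi/3\}$, and let $L_+$ be the
skeleton of $W$ placed at $\theta=0$. It is the union of the stable manifolds of the zeros of $Y$.
These are isotropic \cite[Chapter 11]{CE}, and ordering them by critical value gives the filtration.
Choose a function $w\ge1$ with $w=1$ on $W$, and with $w=w(\rho)$ on the end, where
$0\le\rho w'\le w/2$ and $w=c\sqrt\rho$ for large $\rho$. The contact field of the Hamiltonian
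$-w\sin\theta$ equals $-\sin\theta\,\p_\theta-\cos\theta\,Y$ over $W$. On the end it satisfies
\[
\dot\theta=-(w-\rho w')\sin\theta,\qquad \dot\rho=-\rho w\cos\theta .
\]
With respect to $\gamma+\rho^{-1}d\theta$, its Hamiltonian near the binding is the smooth function
$-c\rho^{-1/2}\sin\theta$, and it acts on the normal disk by translation in the direction
$\theta=0$. So the field is defined near $V_+$, and we extend it to $N$ by cutting off the
Hamiltonian. Its forward flow preserves $V_+$. Along each orbit in $V_+$ the angle tends to $0$, after
which $\rho$ decreases until the orbit lies over $W$ and converges to $L_+$. Since $L_+$ has a basis of
forward invariant neighborhoods, the convergence is uniform on $V_+$. Replacing $\theta$ by
$\theta-\pi$ gives $V_-$ and $L_-$. The two sets cover $N$ because $|f|<\pi/3$.

\section{Vanishing of the geodesic distance}

\begin{theorem}\label{3.1}
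Geodesic distance on $\Cont(M)$ vanishes for the $H^s$-metric if $s<\frac12$ and $s\le\frac n4$. It
vanishes for the Hamiltonian $H^\sigma$-metric if $\sigma<1$.
\end{theorem}

The proof occupies this section. By monotonicity we may assume $s\ge0$, respectively
$\sigma\ge\frac12$. Put $\tau=s$, respectively $\tau=\sigma-\frac12$, so that $0\le\tau<\frac12$.
For $H$ supported in a fixed compact part of a chart, lemma \ref{2.3} and interpolation between $L^2$
and $H^1$ give
\begin{equation}\label{eq:interp}
\|H\|\le C\|X_H\|_{H^\tau}\le C\|X_H\|_{C^0}^{1-\tau}\|X_H\|_{C^1}^{\tau}.
\end{equation}

\subsection{Collapsible sets}\label{3.2}
The \emph{cost} of a contact isotopy of $N$ generated by $X_t$ is
\[
\int\|X_t\|_{C^0}^{1-\tau}\|X_t\|_{C^1}^\tau\,dt .
\]
It is additive under concatenation, and it bounds the distance traveled by any point.

A compact set $K\subset N$ is \emph{collapsible} if there is a constant $c_K$ with the following
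property. For every $\ep>0$ there are a contact isotopy $\psi_t$ of cost at most $c_K$ and a function
$\chi\in C^\infty(N)$ with
\[
\chi=1\ \text{ near }\psi_1(K),\qquad \|\chi\|<\ep .
\]
The point is that $c_K$ does not depend on $\ep$.

A compact set $Z\subset N$ is \emph{flat} if it lies in the plane $\{p=0,\,z=0\}$ of some Darboux
chart. Contactomorphisms map flat sets to flat sets. By the neighborhood theorem, a compact subset of
an isotropic submanifold is a finite union of flat sets.

\begin{lemma}\label{3.3}
Let $Z\subset N$ be flat and $\eta>0$.
\begin{enumerate}
\item There is $\chi\in C^\infty(N)$ with $\chi=1$ near $Z$ and $\|\chi\|<\eta$.
\item There are a compact neighborhood $T$ of $Z$ and a flat set $Z'$, such that $T$ can be moved into
any neighborhood of $Z'$ by a contact isotopy of cost at most $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the chart, let $Z'$ be a compact neighborhood of $Z$ within the plane. Choose a cutoff $b(q)$ equal
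to $1$ near $Z'$, and a cutoff $a(p,z)$ equal to $1$ near $\{|p|\le1,|z|\le1\}$. For small $\delta$
put
\[
\chi_\delta=b(q)\,a\Big(\frac p\delta,\frac z{\delta^2}\Big),\qquad
T_\delta=\{q\in Z',\ |p|\le\delta,\ |z|\le\delta^2\}.
\]
The support of $\chi_\delta$ has volume $O(\delta^{n+2})$, and $p=O(\delta)$ on it. So $P_i\chi_\delta$
and $Q_i\chi_\delta$ are $O(\delta^{-1})$, and one more derivative costs at most a factor
$\delta^{-2}$. By \eqref{eq:XH},
\begin{equation}\label{eq:chi}
\|X_{\chi_\delta}\|_{C^0}\le C\delta^{-1},\qquad \|X_{\chi_\delta}\|_{C^1}\le C\delta^{-3}.
\end{equation}

(1) For the $H^s$-metric, \eqref{eq:chi} gives $\|X_{\chi_\delta}\|_{L^2}\le C\delta^{n/2}$ and
$\|X_{\chi_\delta}\|_{H^1}\le C\delta^{n/2-2}$. Hence
\[
\|X_{\chi_\delta}\|_{H^s}\le C\delta^{n/2-2s}\le C .
\]
Being bounded in $H^s$ and tending to $0$ in $L^2$, these fields tend weakly to $0$ in $H^s$. By
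Mazur's lemma, some finite convex combination of the $\chi_\delta$ has norm less than $\eta$. It
still equals $1$ near $Z$.

For the Hamiltonian $H^\sigma$-metric take $b(q)a(p/\delta,z/\delta)$ instead. By interpolation its
norm is $O(\delta^{(n+1)/2-\sigma})$, which tends to $0$.

(2) The Hamiltonian $F_\delta=-z\chi_\delta$ is $\delta^2$ times a function of the same form as
$\chi_\delta$. As in \eqref{eq:chi}, its field is $O(\delta)$ in $C^0$ and $O(\delta^{-1})$ in $C^1$.
On $T_\delta$ this field equals $-p\,\p_p-z\,\p_z$. So its flow for time $\log4$ maps $T_\delta$ into
$T_{\delta/2}$, at cost at most $C\delta^{1-2\tau}$. Run these flows one after another for
$\delta=\delta_0,\delta_0/2,\dots,\delta_0/2^k$. This maps $T=T_{\delta_0}$ into
$T_{\delta_0/2^{k+1}}$. Since $\tau<\frac12$, the total cost is at most $C'\delta_0^{1-2\tau}$ for every
$k$. Choose $\delta_0$ so that this is at most $\eta$. The sets $T_\delta$ shrink to $Z'$, which proves
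(2).
\end{proof}

\begin{proposition}\label{3.4}
The manifold $N$ is the union of two collapsible sets $K_+$ and $K_-$.
\end{proposition}

Near the singular points of a skeleton we have no estimates for the contraction in \ref{2.5}.
Therefore we use it only for a fixed time, and then collapse one flat piece after another.

\begin{proof}
{\bf Claim 1.} If a compact set $A$ has a collapsible neighborhood and $Z$ is flat, then $A\cup Z$ has
a collapsible neighborhood.

Let $K$ be a collapsible neighborhood of $A$. Choose $\eta>0$ such that $K$ contains the closed
$2\eta$-neighborhood of $A$, and let $K_0$ be the closed $\eta$-neighborhood. Take $T$ and $Z'$ from
lemma \ref{3.3}(2). We show that $K_0\cup T$ is collapsible with constant $c_K+\eta$.

Given $\ep$, first choose an isotopy $\psi_t$ of cost at most $c_K$ and a function $\chi'$ with
$\chi'=1$ near $\psi_1(K)$ and $\|\chi'\|<\ep/2$. The set $\psi_1(Z')$ is flat, and multiplication by
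the now fixed function $1-\chi'$ is bounded. So lemma \ref{3.3}(1) gives a function $\chi''$, equal to
$1$ on an open set $O\supset\psi_1(Z')$, with $\|(1-\chi')\chi''\|<\ep/2$. Finally choose an isotopy
$\kappa_t$ of cost at most $\eta$ with $\kappa_1(T)\subset\psi_1^{-1}(O)$. It moves points by at most
$\eta$, so $\kappa_1(K_0)\subset K$. Run $\kappa_t$ and then $\psi_t$. The function
\[
\chi=\chi'+(1-\chi')\chi''
\]
equals $1$ near $\psi_1\kappa_1(K_0\cup T)$ and has norm less than $\ep$.

\smallskip\noindent
{\bf Claim 2.} Every isotropic complex $L\subset N$ has a collapsible neighborhood.

We use induction along the filtration; the empty set is collapsible. Let $K$ be a collapsible
neighborhood of $L^{j-1}$, and let $A$ be a compact neighborhood of $L^{j-1}$ in the interior of $K$.
Then $L^j\setminus\operatorname{int}A$ is a compact subset of an isotropic submanifold, hence a finite
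union of flat sets. Add them to $A$ one at a time, using claim 1.

\smallskip
Now take $V_\pm$ and $L_\pm$ from \ref{2.5}. One fixed isotopy, which has finite cost, moves $V_\pm$
into a collapsible neighborhood of $L_\pm$. So the sets $K_\pm=V_\pm$ are collapsible.
\end{proof}

By Darboux's theorem and a dilation, we may regard the ball $\Omega$ of radius $20$ in $\R^{2n+1}$ as
a relatively compact part of a chart of $M$. All isotopies in the rest of this section are supported
in $\Omega$, and distances between points are Euclidean.

\begin{lemma}\label{3.5}
Let $K\subset N$ be collapsible. Let $G$ be a Hamiltonian whose support $S$ lies in the ball of radius
$10$, and let $g_t$ be its flow. There is a constant $C$ such that for all small $r$ there is
$\ph\in\Cont(M)$, supported in $\Omega$, with
\[
\ph=g_1\ \text{ on }K^r,\qquad
\ph(x)=x\ \text{ if }\operatorname{dist}(x,S)>Cr,\qquad
\nu(\ph)\le Cr^{1-2\tau}.
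\]
\end{lemma}

\begin{proof}
Fix $r$. Take $\psi_t$ and $\chi$ as in \ref{3.2}, for an $\ep$ to be chosen below, and let $X_t$
generate $\psi_t$.

\emph{Compressing.} Fix a cutoff $\beta$ which equals $1$ on the $2$-neighborhood of $S$ and is
supported in the $3$-neighborhood. Let $\Psi_t$ be the isotopy with Hamiltonian $\beta\,\alpha(X_t^r)$.
By \eqref{eq:leib} its vector field satisfies the bounds \eqref{eq:lift}. Together with
\eqref{eq:interp} this gives
\begin{equation}\label{eq:Psi}
|\Psi_t(x)-x|\le C_1r,\qquad \nu(\Psi_1)\le C_1r^{1-2\tau},
\end{equation}
where $C_1$ depends on $c_K$ but not on $r$ or $\ep$. Assume $C_1r<1$. Then trajectories starting in
the $1$-neighborhood of $S$ stay where $\beta=1$, so $\Psi_1=\psi_1^r$ on that neighborhood.

\emph{Moving.} The function $\chi^r$ equals $1$ near $\psi_1^r(K^r)$. Let $h_t$ be the isotopy with
Hamiltonian $(\chi^r\circ g_t^{-1})\,G$. It is supported in $S$, and $h_t=g_t$ on $\psi_1^r(K^r)$. Since
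$g_t$ preserves $X_G$, the vector field of $h_t$ is $(g_t)_*X_{\chi^rG}$. Cover $S$ by finitely many
open sets on which $\pi_r$ is an embedding. Then \ref{2.2} gives
\[
\nu(h_1)\le C\|\chi^rG\|\le C(r)\,\|\chi\|<C(r)\,\ep .
\]
Choose $\ep$ so small that $\nu(h_1)\le r$.

\emph{Expanding.} Put
\[
\ph=(g_1\Psi_1^{-1}g_1^{-1})\,h_1\,\Psi_1 .
\]
Since $g_1$ is fixed, \eqref{eq:nu} and \eqref{eq:Psi} give $\nu(\ph)\le Cr^{1-2\tau}$. By the
definition of $\ph$ we have $\ph(x)=g_1(x)$ whenever $h_1$ and $g_1$ agree at $\Psi_1(x)$. If
$\operatorname{dist}(x,S)>C_1r$, both maps fix $\Psi_1(x)\notin S$, and so $\ph(x)=g_1(x)=x$. If
$x\in K^r$ and $\operatorname{dist}(x,S)\le C_1r$, then $\Psi_1(x)\in\psi_1^r(K^r)$, where the two maps
agree as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3.1}]
Let $B$ be the open unit ball and $B_\pm=B\pm(0,0,4)$. Choose Hamiltonians $G_\pm$ which equal $\mp4$
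near the closed convex hull of $B\cup B_\pm$ and are supported in its $1$-neighborhood. Their time one
maps $g_\pm$ satisfy $g_\pm(B_\pm)=B$, and $B_\mp$ has distance at least $1$ from $\supp G_\pm$. Apply
lemma \ref{3.5} to $G_\pm$ and the sets $K_\pm$ of proposition \ref{3.4}. For small $r$ we get maps
$\ph_\pm$ with
\[
\ph_\pm=g_\pm\ \text{ on }K_\pm^r,\qquad \ph_\pm=\Id\ \text{ on }B_\mp,\qquad
\nu(\ph_\pm)\le Cr^{1-2\tau}.
\]

No point $x$ is mapped into $B$ by both $\ph_+$ and $\ph_-$. Indeed, $x$ lies in $K_+^r$ or in
$K_-^r$. In the first case $\ph_+(x)\in B$ forces $x\in B_+$, and then $\ph_-(x)=x\notin B$. The second
case is symmetric. Therefore $\ph=\ph_+\ph_-^{-1}$ satisfies
\[
\ph(B)\cap B=\emptyset,\qquad \nu(\ph)\le2Cr^{1-2\tau}.
\]

We conclude with the commutator argument of \cite{EP93}, in the form of \cite{Sh,BHP}. Write
$[f,g]=fgf^{-1}g^{-1}$, and fix noncommuting $f_1,f_2\in\Cont(M)$ supported in $B$. The map
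$\ph f_1^{-1}\ph^{-1}$ is supported in $\ph(B)$, so it commutes with $f_1$ and $f_2$. Hence
$[f_1,f_2]=[[f_1,\ph],f_2]$, and \eqref{eq:nu} gives
\[
\nu([f_1,f_2])\le(1+C_{f_1})(1+C_{f_2})\,\nu(\ph).
\]
Letting $r\to0$ shows that $\nu([f_1,f_2])=0$. So the distance does not separate points, and by
\ref{2.2} it vanishes identically.
\end{proof}

\section{Positivity of the geodesic distance}

\begin{theorem}\label{4.1}
Geodesic distance on $\Cont(M)$ separates points in the following cases.
\begin{enumerate}
\item For the $H^s$-metric with $s\ge\frac12$, and for the Hamiltonian $H^\sigma$-metric with
$\sigma\ge1$.
\item For the $H^s$-metric with $s>\frac14$, if $\dim M=3$ and some covering space $\tilde M$ of $M$ is
contactomorphic to an open subset of the boundary of a Liouville domain.
\end{enumerate}
\end{theorem}

The hypothesis of (2) holds for Liouville fillable manifolds. By Eliashberg's uniqueness theorems
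\cite{El92,El93} it also holds whenever the universal cover of $M$ is tight and diffeomorphic to $S^3$
or $\R^3$.

For $s<\frac12$ the $H^s$-norm controls neither the divergence nor the supremum of the Hamiltonian.
In dimension three we shall use that it still controls the supremum over almost every torus of a
suitable family.

\begin{lemma}\label{4.2}
Let $s>\frac14$, let $J$ be a bounded open interval, and consider the form $dz-p\,dq$ on
$T^2\times J$, where $(q,z)\in T^2=\R^2/(2\pi\Z)^2$ and $p\in J$. If $H$ has compact support in
$T^2\times J$, then
\[
\int_J\ \max_{T^2\times\{p\}}|H|^2\,dp\le C\|X_H\|_{H^s}^2 .
\]
\end{lemma}

\begin{proof}
Write $H=\sum_{k,l}H_{kl}(p)e^{i(kq+lz)}$. The Fourier coefficients of $P_1H$ and $Q_1H$ are $H_{kl}'$
and $i(k+lp)H_{kl}$. Since $l$ is the derivative of $k+lp$, integration by parts gives
\[
|l|\int|H_{kl}|^2\,dp\le\int\big(|H_{kl}'|^2+(k+lp)^2|H_{kl}|^2\big)\,dp .
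\]
With the weights $w_{kl}(p)=(1+|l|)^{2s}\big(1+|l|+(k+lp)^2\big)$ we conclude from \eqref{eq:XH} that
\[
\sum_{k,l}\int w_{kl}\,|H_{kl}|^2\,dp\le C\|X_H\|^2_{H^s}.
\]
For $A\ge1$ and $x\in\R$ we have $\sum_k(A+(k+x)^2)^{-1}\le CA^{-1/2}$. Therefore
\[
\sum_{k,l}\frac1{w_{kl}(p)}\le C\sum_l(1+|l|)^{-2s-1/2}<\infty,
\]
uniformly in $p$. The Cauchy-Schwarz inequality now bounds $\big(\sum_{k,l}|H_{kl}(p)|\big)^2$ by
$C\sum_{k,l}w_{kl}(p)|H_{kl}(p)|^2$. Integrate over $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}]
Let $\ph\ne\Id$, and choose a Darboux ball $B$ with $\ph(B)\cap B=\emptyset$.

(1) We follow the argument of \cite{MM05} for metrics which control the divergence. Fix
$0\ne f\in C_c^\infty(B)$. By \eqref{eq:leib}, \eqref{eq:XH} and, for the $H^s$-metric, lemma \ref{2.3}
applied to a cutoff of $H$, we have
\[
\big\|X_Hf+\tfrac12f\dv X_H\big\|_{L^2(\mu)}\le C\|H\| .
\]
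Let $\ph_t$ be a path from $\Id$ to $\ph$ with Hamiltonian $H_t$. Write $\ph_t^*\mu=j_t\mu$ and put
$I(t)=\int f\cdot(f\circ\ph_t)\,j_t^{1/2}\mu$. Then $I(0)=\|f\|^2_{L^2(\mu)}$, $I(1)=0$, and
\[
I'(t)=\int f\cdot\Big(\big(X_{H_t}f+\tfrac12f\dv X_{H_t}\big)\circ\ph_t\Big)\,j_t^{1/2}\mu .
\]
The Cauchy-Schwarz inequality and a change of variables give $|I'(t)|\le C\|f\|_{L^2(\mu)}\|H_t\|$.
Hence $\nu(\ph)\ge\|f\|_{L^2(\mu)}/C>0$.

(2) A transverse knot in $B$ has a neighborhood $S^1\times D^2$ with contact form
$dz+\varrho^2d\vartheta$, where $(\varrho,\vartheta)$ are polar coordinates on the disk. With
$p=\varrho^2$ and $q=-\vartheta$ we find a copy of $T^2\times J$ in $B$. The $H^s$-metric does not
depend on $\alpha$, so we may assume $\alpha=dz-p\,dq$ there.

Suppose that $\nu(\ph)=0$. Choose paths $\ph^k_t$ from $\Id$ to $\ph$ of length at most $2^{-k}$, with
Hamiltonians $H_t^k$, and put
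\[
m_k(c)=\int_0^1\max_{T^2\times\{c\}}|H_t^k|\,dt .
\]
Fix a compact interval $J'\subset J$. Lemma \ref{4.2}, applied to a cutoff of $H^k_t$, gives
$\int_{J'}m_k(c)\,dc\le C2^{-k}$. So $\sum_km_k(c)$ is finite for almost every $c\in J'$. We fix one
$c$ with $m_k(c)\to0$.

Lift $\alpha$, the paths and their Hamiltonians to $\tilde M$. The symplectization
$\big(\tilde M\times(0,\infty),\,d(\rho\alpha)\big)$ is an open subset of the completion $\hat W$ of the
Liouville domain. Let $\mathcal L$ be a lift of the torus $T^2\times\{c\}$ to $\tilde M$, placed at
$\rho=1$. The form $\rho\alpha$ restricts to the closed form $dz-c\,dq$ on it, so $\mathcal L$ is a
closed Lagrangian submanifold of $\hat W$.

The path $\ph_t^k$ lifts to a Hamiltonian isotopy $\Phi_t$ of the symplectization, generated by
$K_t=\rho H_t^k$. The inverse isotopy $\Phi_t^{-1}$ is generated by $-K_t\circ\Phi_t$. On
$\Phi_t^{-1}(\mathcal L)$ this function takes the values of $-K_t$ on the fixed torus $\mathcal L$, so no
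conformal factor enters. Choose a cutoff $0\le\chi\le1$ which equals $1$ near $\mathcal L$, and whose
support is so close to $\mathcal L$ that
\[
\max|\chi K_t|\le\max_{\mathcal L}|K_t|+2^{-k}\qquad\text{for all }t\in[0,1].
\]
The Hamiltonian $F_t=-(\chi K_t)\circ\Phi_t$ has compact support in $\hat W$. Its flow carries
$\mathcal L$ to $\Phi_1^{-1}(\mathcal L)$, and
\[
\int_0^1\max|F_t|\,dt\le m_k(c)+2^{-k}\longrightarrow0\qquad(k\to\infty).
\]
The torus $\mathcal L$ lies over $B$, and $\Phi_1^{-1}(\mathcal L)$ lies over $\ph^{-1}(B)$, so they are
disjoint. Thus $\mathcal L$ has displacement energy zero in $\hat W$. But by Chekanov's theorem
\cite{Ch}, every closed Lagrangian submanifold of a geometrically bounded symplectic manifold has
positive displacement energy, and $\hat W$ is geometrically bounded. This contradiction shows that
$\nu(\ph)>0$.
\end{proof}

\begin{thebibliography}{99}

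\bibitem{BBHM12}
M.~Bauer, M.~Bruveris, P.~Harms, P.~W. Michor.
Vanishing geodesic distance for the Riemannian metric with geodesic equation the KdV-equation.
\emph{Ann. Global Anal. Geom.} 41 (2012), 461--472.

\bibitem{BBHM13}
M.~Bauer, M.~Bruveris, P.~Harms, P.~W. Michor.
Geodesic distance for right invariant Sobolev metrics of fractional order on the diffeomorphism group.
\emph{Ann. Global Anal. Geom.} 44 (2013), 5--21.

\bibitem{BHP}
M.~Bauer, P.~Harms, S.~C. Preston.
Vanishing distance phenomena and the geometric approach to SQG.
\emph{Arch. Ration. Mech. Anal.} 235 (2020), 1445--1466.

\bibitem{BHH}
J.~Breen, K.~Honda, Y.~Huang.
The Giroux correspondence in arbitrary dimensions. arXiv:2307.02317.

\bibitem{Ch}
Yu.~V. Chekanov.
Lagrangian intersections, symplectic energy, and areas of holomorphic curves.
\emph{Duke Math. J.} 95 (1998), 213--226.

\bibitem{CE}
K.~Cieliebak, Y.~Eliashberg.
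\emph{From Stein to Weinstein and Back.} AMS, Providence, 2012.

\bibitem{CM}
S.~Courte, P.~Massot.
Contactomorphism groups and Legendrian flexibility. arXiv:1803.07997.

\bibitem{EbP}
D.~G. Ebin, S.~C. Preston.
Riemannian geometry of the contactomorphism group.
\emph{Arnold Math. J.} 1 (2015), 5--36.

\bibitem{El92}
Y.~Eliashberg.
Contact 3-manifolds twenty years since J.~Martinet's work.
\emph{Ann. Inst. Fourier} 42 (1992), 165--192.

\bibitem{El93}
Y.~Eliashberg.
Classification of contact structures on $\R^3$.
\emph{Internat. Math. Res. Notices} (1993), 87--91.

\bibitem{EP93}
Y.~Eliashberg, L.~Polterovich.
Bi-invariant metrics on the group of Hamiltonian diffeomorphisms.
\emph{Internat. J. Math.} 4 (1993), 727--738.

\bibitem{Ge}
H.~Geiges.
\emph{An Introduction to Contact Topology.} Cambridge University Press, 2008.

\bibitem{Gi}
E.~Giroux.
G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures.
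\emph{Proc. ICM Beijing 2002}, Vol.~II, 405--414.

\bibitem{HS}
J.~Hedicke, E.~Shelukhin.
Non-orderability and the contact Hofer norm. arXiv:2411.19887.

\bibitem{HH}
K.~Honda, Y.~Huang.
Convex hypersurface theory in contact topology. arXiv:1907.06025.

\bibitem{Ho}
L.~H\"ormander.
Hypoelliptic second order differential equations.
\emph{Acta Math.} 119 (1967), 147--171.

\bibitem{JM1}
R.~L. Jerrard, C.~Maor.
Vanishing geodesic distance for right-invariant Sobolev metrics on diffeomorphism groups.
\emph{Ann. Global Anal. Geom.} 55 (2019), 631--656.

\bibitem{JM2}
R.~L. Jerrard, C.~Maor.
Geodesic distance for right-invariant metrics on diffeomorphism groups: critical Sobolev exponents.
\emph{Ann. Global Anal. Geom.} 56 (2019), 351--360.

\bibitem{MM05}
P.~W. Michor, D.~Mumford.
Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms.
\emph{Documenta Math.} 10 (2005), 217--245.

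\bibitem{Ry}
T.~Rybicki.
Commutators of contactomorphisms.
\emph{Adv. Math.} 225 (2010), 3291--3326.

\bibitem{Sh}
E.~Shelukhin.
The Hofer norm of a contactomorphism.
\emph{J. Symplectic Geom.} 15 (2017), 1173--1208.

\end{thebibliography}
\end{document}
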